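\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}
\newtheorem{Le}[Th]{Lemma}
\newtheorem{Pro}[Th]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathbb D}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Chaotic extensions and the almost sure divergence of Wiener chaos expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chaotic extensions and the lent particle formula for Brownian motion are defined by series of multiple stochastic integrals. We prove that such series need not converge path by path: there is a square integrable Wiener functional whose chaos expansion diverges almost surely. Thus Carleson's theorem has no analogue on the Wiener space. The proof shows that the $L^2$ norm and the weak $L^2$ norm of the maximal operator of spherical Fourier sums on $\T^d$ grow at least like a power of $d$.
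\end{abstract}

\section{Introduction}

A square integrable functional $F$ of a Brownian motion $B$ is the sum in $L^2$ of its chaos expansion $\sum_n I_n(f_n)$ (cf.\ \cite{cameron-martin}, \cite{ito}). Bouleau and Denis \cite{bouleau-denis} use this series to evaluate $F$ on paths which the Wiener measure does not see. In each multiple integral they replace $B$ by $B\cos\theta+M\sin\theta$, where $M$ is an independent normal martingale. Differentiating this \emph{chaotic extension} at $\theta=0$, they justify the \emph{lent particle formula}, by which the Malliavin derivative $D_uF$ is obtained by adding a jump to the path at time $u$. Their limits are taken in $L^2$ or in probability.

For a function of a single Gaussian variable, the expansion is a Hermite series. It converges almost surely, by Carleson's theorem \cite{carleson} and equiconvergence \cite{muckenhoupt}. The expansion of a holomorphic functional of a complex Brownian motion also converges almost surely, because rotating the path turns it into a Fourier series.

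It is therefore natural to ask whether the series always defines the functional path by path, that is, whether for every $F\in L^2$
\begin{equation}\label{question}
F=\lim_{N\to\infty}\sum_{n=0}^N I_n(f_n)\qquad\text{almost surely.}
\end{equation}
This is Luzin's problem for the Wiener space. By the Rademacher--Menshov theorem \cite{kashin-saakyan}, (\ref{question}) holds when $\sum_n\log^2(n+2)\,\E[I_n(f_n)^2]<\infty$, but this uses nothing except orthogonality. We know of no earlier proof or counterexample for general $F\in L^2$.

We show that (\ref{question}) is false. There is $F\in L^2$ whose partial sums are almost surely unbounded, although $\sum_n\log^a(n+2)\,\E[I_n(f_n)^2]<\infty$ for every $a<1/2$ (Theorem \ref{main}). When $M$ is a L\'evy process on the half-line, the divergence can be made to occur for the chaotic extensions at all angles $\theta$ (Theorem \ref{extension}). The lent particle formula, applied term by term, may also diverge almost surely for a functional in the domain of the Ornstein--Uhlenbeck form (Theorem \ref{lent}).

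These results come from a statement in Fourier analysis. Whether the spherical sums of every function of $L^2(\T^d)$ converge almost everywhere is, to our knowledge, still open for $d\ge2$ (cf.\ \cite{carbery-soria}). We prove that the corresponding maximal inequality cannot hold uniformly in the dimension: up to logarithms, its constant is at least $d^{1/2}$, and at least $d^{1/4}$ for the weak type (Theorem \ref{torus}). The main step is the construction, on a flat torus, of two eigenfunctions which behave like the two lowest states of an asymmetric double well. They live on complementary sets up to a mass of order $\delta^2$, and yet their product has an integral of order $\delta$ on each of these sets. In a product of $\delta^{-2}$ such systems the small integrals add up.

Let us mention the origin of the tools. Divergent series are classical for general orthogonal systems \cite{kashin-saakyan}, where one is free to choose the functions. In the other direction, Carleson's theorem holds uniformly in $d$ when the frequencies are ordered by a linear form, as in the work of Hedenmalm and Saksman \cite{hedenmalm-saksman}. Our starting point is the Talbot effect \cite{berry-klein}. The two operations of Section \ref{pairs} are the repetition codes of Shor \cite{shor}, and we compose them along a monotone formula as is done in quantum secret sharing \cite{gottesman}. The auxiliary variable of Section \ref{twoeigen} is a clock in the sense of Page and Wootters \cite{page-wootters}. The passage from a weak type estimate to divergence follows Stein \cite{stein}. All that we need from these constructions is proved below.

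\section{The chaos series of a rotation of normal martingales.}

\subsection{Notation and main theorem}

Let $B$ be a standard real Brownian motion. For $F=\sum_nI_n(f_n)\in L^2$, with $f_n$ symmetric, we put
$$F_n=I_n(f_n),\qquad S_NF=\sum_{n\le N}F_n,\qquad S^*F=\sup_N|S_NF|.$$
The \emph{orders} of $F$ are the integers $n$ such that $F_n\ne0$. The domain $\D$ of the Ornstein--Uhlenbeck form is defined by $\sum_n n\|F_n\|_2^2<\infty$, and $D_uF_n=nI_{n-1}(f_n(\cdot,u))$. We write $B(e)=\int e\,dB$.

Let $M$ be a normal martingale independent of $B$. The process $Y^\theta=B\cos\theta+M\sin\theta$ is a normal martingale, so its multiple integrals $I_n^\theta(f_n)$ are orthogonal and have the same norms as the Brownian ones (cf.\ \cite{dellacherie}). The chaotic extension of $F$ is the sum in $L^2$
$$F^\theta=\sum_nI_n^\theta(f_n).$$

The letters $c,C$ denote positive absolute constants which may change from line to line, and the constants in $O(\cdot)$ are absolute. Tori carry their Haar probability, $\T=\R/2\pi\Z$, and $\langle f,g\rangle=\int f\bar g$. On a probability space we put $\|f\|_{2,\infty}=\sup_{\ell>0}\ell\,\PP(|f|>\ell)^{1/2}$ and we use the elementary inequalities
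\begin{equation}\label{weak}
\|f+g\|_{2,\infty}\le2\|f\|_{2,\infty}+2\|g\|_{2,\infty},\qquad \int_E|f|\le2\|f\|_{2,\infty}\,\PP(E)^{1/2}.
\end{equation}

\begin{Th}\label{main}
There is a real square integrable functional $F$ of $(B_t)_{t\le1}$ such that
$$\sup_N\Big|\sum_{n\le N}I_n(f_n)\Big|=\infty\qquad\text{almost surely.}$$
It can be chosen so that $\sum_n\log^a(n+2)\,\|F_n\|_2^2<\infty$ for every $a<1/2$.
\end{Th}

The proof occupies Sections \ref{pairs}, \ref{spherical} and \ref{proofmain}.

\subsection{Convergence in the presence of jumps}

The following observation will not be used in the proofs. It shows that on a bounded interval, and with a Poisson process for $M$, the Brownian angles are the only bad ones.

\begin{Pro}\label{positive}
Let $M=\tilde N$ be a standard compensated Poisson process and let $\sin\theta\ne0$. For every square integrable functional $F$ of $(B_t)_{t\le1}$, the series $\sum_nI_n^\theta(f_n)$ converges absolutely almost surely.
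\end{Pro}

\begin{proof}
We regard $\varphi=n!f_n$ as a function on the subsets of $[0,1]$ with $n$ elements, so that $\|F_n\|_2^2=\int_{|A|=n}\varphi(A)^2dA$ (cf.\ \cite{dellacherie}). Then
$$I_n^\theta(f_n)=\sum_{k=0}^n\cos^{n-k}\theta\,\sin^k\theta\int_{|A'|=k}\Big(\int_{|A|=n-k}\varphi(A\cup A')\,dB_A\Big)d\tilde N_{A'}.$$
The outer integrals are Stieltjes integrals, and $|d\tilde N_t|=dN_t+dt$. Hence the $L^1$ norm of the $k$-th integral is at most
$$2^k\int_{|A'|=k}\Big(\int_{|A|=n-k}\varphi(A\cup A')^2dA\Big)^{1/2}dA'\le\frac{2^k}{\sqrt{k!}}\binom nk^{1/2}\|F_n\|_2.$$
For any $\tau>0$, the Cauchy--Schwarz inequality in $k$ gives
$$\E|I_n^\theta(f_n)|\le e^{2/\tau}(\cos^2\theta+\tau)^{n/2}\|F_n\|_2.$$
This is summable when $\tau<\sin^2\theta$.
\end{proof}

\section{Pairs of waves on the torus.}\label{pairs}

Given positive integers $\lambda_1,\ldots,\lambda_d$, called \emph{weights}, we put on $\T^d$
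$$H=-\sum_j\lambda_j\partial_j^2,\qquad U_t=e^{-itH}.$$
The unitary group $U_t$ is $2\pi$-periodic. A \emph{pair of size $d$} consists of such weights and of two orthonormal trigonometric polynomials $v=(v_0,v_1)$ on $\T^d$. We put $v_\pm=(v_0\pm v_1)/\sqrt2$ and
$$Z_v(t)=\int|U_tv_0|\,|U_tv_1|,\qquad X_v(t)=\int|U_tv_+|\,|U_tv_-|.$$
These are continuous functions with values in $[0,1]$. When $Z_v(t)$ is small, the waves $U_tv_0$ and $U_tv_1$ have almost disjoint supports. When $X_v(t)$ is small, the same is true of $U_tv_+$ and $U_tv_-$. Our aim is to find a pair of small size for which, at most times, one or the other occurs according to a fixed schedule.

\subsection{The initial pair and two operations}

\begin{Le}\label{talbot}
There are $\kappa\in(0,1)$ and a pair $v$ of size $1$ and weight $1$ such that
\begin{equation}\label{arcs}
Z_v(t)\le\tfrac18\ \text{ if }\dist(t,\pi\Z)\le\kappa,\qquad X_v(t)\le\tfrac18\ \text{ if }\dist(t,\tfrac\pi2+\pi\Z)\le\kappa.
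\end{equation}
\end{Le}

\begin{proof}
Let $\tau$ be the translation by $\pi$. Approximating $\operatorname{sign}(\cos x)$ in $L^2$, we find a real trigonometric polynomial $\psi$ with odd frequencies such that $\|\psi\|_2=1$ and $\int|1-\psi^2|<1/4$. The function $\varphi=(1+\psi)/\sqrt2$ has norm $1$, it is orthogonal to $\tau\varphi=(1-\psi)/\sqrt2$, and $\int|\varphi|\,|\tau\varphi|<1/8$. We take $v_0=\varphi$ and $v_1=i\tau\varphi$, so that $Z_v(0)<1/8$.

The operator $U_{\pi/2}$ multiplies the even frequencies by $1$ and the odd ones by $-i$. Hence $U_{\pi/2}=e^{-i\pi/4}(1+i\tau)/\sqrt2$. Since $v_\pm=(1\pm i\tau)\varphi/\sqrt2$, we get
$$U_{\pi/2}v_+=ie^{-i\pi/4}\tau\varphi,\qquad U_{\pi/2}v_-=e^{-i\pi/4}\varphi,$$
and $X_v(\pi/2)<1/8$. Finally $U_\pi=\tau$, so $Z_v$ and $X_v$ are $\pi$-periodic. We conclude by continuity.
\end{proof}

We fix this pair, the number $\kappa$, and an integer $r_0$ which bounds the frequencies of $\psi$. \emph{All the pairs constructed below have their frequencies in the cube $[-r_0,r_0]^d$, where $d$ is their size.}

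For a pair $v$, let $v'=(v_+,v_-)$. Then $v''=v$, and passing from $v$ to $v'$ exchanges $Z$ and $X$. For two pairs $v$ and $w$ we define, on the product of their tori and with the weights of both,
$$v\vee w=(v_0\otimes w_0,\ v_1\otimes w_1),\qquad v\wedge w=(v'\vee w')'.$$
The sizes add.

\begin{Le}\label{gates}
At every time,
$$Z_{v\vee w}=Z_vZ_w,\quad X_{v\vee w}\le X_v+X_w,\qquad Z_{v\wedge w}\le Z_v+Z_w,\quad X_{v\wedge w}=X_vX_w.$$
\end{Le}

\begin{proof}
The group on the product torus is the tensor product of the two groups. So it is enough to argue at time $0$, where the first identity is clear. We have
$$(v\vee w)_+=\frac{v_+\otimes w_++v_-\otimes w_-}{\sqrt2},\qquad(v\vee w)_-=\frac{v_+\otimes w_-+v_-\otimes w_+}{\sqrt2}.$$
The product of the moduli of these two functions is at most
$$\tfrac12(|v_+|^2+|v_-|^2)\otimes|w_+w_-|+\tfrac12|v_+v_-|\otimes(|w_+|^2+|w_-|^2),$$
whose integral is $X_w+X_v$. The last two relations follow by exchanging $Z$ and $X$.
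\end{proof}

\begin{Le}\label{reduction}
For $0<\eta\le1/2$ there is a pair of size at most $C\log^2(1/\eta)$, with all weights equal to $1$, which satisfies {\rm(\ref{arcs})} with $\eta$ in place of $1/8$.
\end{Le}

\begin{proof}
The pair $w=(v\vee v)\wedge(v\vee v)$ is four times as large as $v$, and it satisfies $4Z_w\le(4Z_v)^2$ and $4X_w\le(4X_v)^2$. Starting from Lemma \ref{talbot} and iterating $k$ times, we obtain the size $4^k$ and the bound $2^{-2^k}$.
\end{proof}

\subsection{Prescribing the times}

We put $n_0=\lceil2\pi/\kappa\rceil$ and $\gamma=2\,n_0!$. These are absolute constants.

\begin{Pro}\label{schedule}
For $0<\varepsilon\le1/2$ there is a pair $v$ of size at most $C\log^4(1/\varepsilon)$, with weights at most $C/\varepsilon$, such that
$$Z_v(y)\le\varepsilon^3\ \text{ if }\cos\gamma y\ge\varepsilon,\qquad X_v(y)\le\varepsilon^3\ \text{ if }\cos\gamma y\le-\varepsilon.$$
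\end{Pro}

\begin{proof}
We write $\rho(t)=|\cos\gamma t|$ and $C_0=\pi\gamma n_0$.

a) Let $\cos\gamma s>0>\cos\gamma t$. We claim that there is an integer $\lambda=\lambda(s,t)$ with
\begin{equation}\label{lambda}
1\le\lambda\le\frac{C_0}{\rho(s)+\rho(t)},\qquad\dist\big(\lambda(t-s),\tfrac\pi2+\pi\Z\big)\le\frac\kappa4.
\end{equation}
By Dirichlet's theorem there is $1\le n\le n_0$ such that $b=\dist(n(t-s),\pi\Z)\le\pi/n_0\le\kappa/2$. Since $n$ divides $\gamma/2$,
$$b\ge\dist\Big(t-s,\frac\pi n\Z\Big)\ge\dist\Big(t-s,\frac{2\pi}\gamma\Z\Big)\ge\frac{|\cos\gamma s-\cos\gamma t|}\gamma=\frac{\rho(s)+\rho(t)}\gamma.$$
Let $k$ be an integer nearest to $\pi/(2b)$. Then $1\le k\le\pi/b$ and $|kb-\pi/2|\le\kappa/4$. As $kn(t-s)\equiv\pm kb$ modulo $\pi$, the integer $\lambda=kn$ satisfies (\ref{lambda}).

b) Let $I_s\subset\T$ be the arc with centre $s$ and radius $\kappa\rho(s)/(4C_0)$. For each $j\geq0$, the set $\{2^{-j-1}<\rho\le2^{-j}\}$ consists of $O(1)$ arcs of length $O(2^{-j})$. Therefore there are finite sets $\mathcal S\subset\{\cos\gamma y\ge\varepsilon\}$ and $\mathcal T\subset\{\cos\gamma y\le-\varepsilon\}$, each with at most $K\le C\log(1/\varepsilon)$ elements, such that
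$$\{\cos\gamma y\ge\varepsilon\}\subset\bigcup_{s\in\mathcal S}I_s,\qquad\{\cos\gamma y\le-\varepsilon\}\subset\bigcup_{t\in\mathcal T}I_t.$$

c) Let $w$ be the pair of Lemma \ref{reduction} for $\eta=\varepsilon^3/K$. For $s\in\mathcal S$, $t\in\mathcal T$ and $\lambda=\lambda(s,t)$, we apply $U_{-\lambda s}$ to $w_0$ and $w_1$, and then we multiply all the weights by $\lambda$. This gives a pair $w^{s,t}$ with weights at most $C/\varepsilon$ and
$$Z_{w^{s,t}}(y)=Z_w(\lambda(y-s)),\qquad X_{w^{s,t}}(y)=X_w(\lambda(y-s)).$$
By (\ref{lambda}), $\lambda(y-s)$ is within $\kappa/4$ of $\pi\Z$ when $y\in I_s$, and within $\kappa/2$ of $\frac\pi2+\pi\Z$ when $y\in I_t$. Thus $Z_{w^{s,t}}\le\eta$ on $I_s$ and $X_{w^{s,t}}\le\eta$ on $I_t$. We put
$$v=\bigvee_{s\in\mathcal S}\ \bigwedge_{t\in\mathcal T}w^{s,t}$$
and apply Lemma \ref{gates}, remembering that $Z$ and $X$ never exceed $1$. On $I_s$, the factor with index $s$ has $Z\le K\eta$, so $Z_v\le K\eta$. On $I_t$, each of the factors $\bigwedge_{t'}w^{s,t'}$ has $X\le\eta$, so $X_v\le K\eta$. The size of $v$ is at most $CK^2\log^2(1/\eta)\le C\log^4(1/\varepsilon)$.
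\end{proof}

\section{Spherical sums in high dimension.}\label{spherical}

In this section $m$ is an integer larger than a suitable absolute constant, and
$$\delta=2^{-m/2},\qquad J=2^m=\delta^{-2}.$$

\subsection{Two eigenfunctions with almost disjoint supports}\label{twoeigen}

We now treat time as one more variable of the torus.

\begin{Pro}\label{well}
There are $d_0\le Cm^5$ and an operator $\mathcal H=H-i\partial_y$ on $\T^{d_0-1}\times\T\ni(x,y)$, where $H$ acts on $x$ and has weights at most $C2^m$, with the following property. There are two trigonometric polynomials $g_0,g_1$ of norm $1$, whose frequencies in $x$ lie in $[-r_0,r_0]^{d_0-1}$, and a measurable partition $\T^{d_0}=\Omega_0\cup\Omega_1$, such that
$$\mathcal Hg_0=0,\qquad\mathcal Hg_1=\gamma g_1,$$
\begin{equation}\label{lossgain}
\int_{\Omega_1}|g_0|^2+\int_{\Omega_0}|g_1|^2\le C\delta^2,\qquad\Delta:=\int_{\Omega_1}g_0\bar g_1\ \text{ is real and }\ \Delta\ge c\delta.
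\end{equation}
\end{Pro}

\begin{proof}
Let $v$ be the pair of Proposition \ref{schedule} for $\varepsilon=\delta^2$. Its size is at most $Cm^4$. We take for $\T^{d_0-1}$ the product of $m$ copies of its torus, and we keep the notation $H$, $U_y$ for the product system. The unit vectors $a=v_0^{\otimes m}$ and $b=v_+^{\otimes m}$ satisfy $\langle a,b\rangle=\delta$. Hence
$$p=a,\qquad q=\frac{b-\delta a}{\sqrt{1-\delta^2}}$$
are orthonormal. For $y\in\T$ we define a set $E_y$ in the torus of $v$, and a set $A_y\subset\T^{d_0-1}$, by
$$\begin{array}{lll}
E_y=\{|U_yv_0|>|U_yv_1|\},&A_y=(E_y)^m&\text{if }\cos\gamma y\ge0,\\[3pt]
E_y=\{|U_yv_+|>|U_yv_-|\},&A_y=\T^{d_0-1}\setminus(E_y)^m&\text{if }\cos\gamma y<0.
\end{array}$$
Consider the orthogonal projections $\pi_y=U_y^{-1}1_{E_y}U_y$ and $\Pi_y=U_y^{-1}1_{A_y}U_y$. In a) and b), the errors on vectors are measured in $L^2$.

a) Suppose $\cos\gamma y\ge\varepsilon$. Then
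$$\|v_0-\pi_yv_0\|_2^2+\|\pi_yv_1\|_2^2=\int\min(|U_yv_0|,|U_yv_1|)^2\le Z_v(y)\le\delta^6.$$
So $\pi_yv_0=v_0+O(\delta^3)$ and $\pi_yv_+=v_0/\sqrt2+O(\delta^3)$. Here $\Pi_y=\pi_y^{\otimes m}$. Replacing the factors one at a time, and using $m\delta^3=O(\delta^2)$, we obtain $\Pi_ya=a+O(\delta^2)$ and $\Pi_yb=\delta a+O(\delta^2)$. Therefore
$$(1-\Pi_y)p=O(\delta^2),\qquad\Pi_yq=O(\delta^2).$$

b) Suppose $\cos\gamma y\le-\varepsilon$. Now $1-\Pi_y=\pi_y^{\otimes m}$ and $v_0=(v_++v_-)/\sqrt2$. The same argument, with $X_v$ in place of $Z_v$, gives $(1-\Pi_y)b=b+O(\delta^2)$ and $(1-\Pi_y)a=\delta b+O(\delta^2)$. Since $\langle b,q\rangle=\sqrt{1-\delta^2}$, it follows that
$$(1-\Pi_y)p=O(\delta),\qquad\Pi_yq=O(\delta),\qquad\langle(1-\Pi_y)p,q\rangle=\delta+O(\delta^2).$$

c) The remaining values of $y$ form a set of measure $O(\delta^2)$. For a constant $\omega$ of modulus $1$, we put
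$$g_0(x,y)=U_yp(x),\qquad g_1(x,y)=\omega e^{i\gamma y}U_yq(x),\qquad\Omega_0=\{(x,y):x\in A_y\}.$$
These are trigonometric polynomials of norm $1$. The two eigenvalue equations follow from $i\partial_yU_y=HU_y$. By a) and b),
$$\int_{\Omega_1}|g_0|^2+\int_{\Omega_0}|g_1|^2=\int_\T\big(\|(1-\Pi_y)p\|_2^2+\|\Pi_yq\|_2^2\big)dy=O(\delta^2),$$
and
\begin{align*}
\omega\int_{\Omega_1}g_0\bar g_1&=\int_\T e^{-i\gamma y}\langle(1-\Pi_y)p,q\rangle\,dy\\
&=\delta\int_\T e^{-i\gamma y}1_{\{\cos\gamma y<0\}}\,dy+O(\delta^2)=-\frac\delta\pi+O(\delta^2).
\end{align*}
It remains to choose $\omega$ so that $\Delta$ is positive.
\end{proof}

The functions $g_0$ and $g_1$ are orthogonal, because their eigenvalues differ. In each of them the frequency in $y$ is determined by the frequency in $x$. Hence each has at most $(2r_0+1)^{d_0}$ frequencies, the frequencies in $y$ are $O(d_02^m)$, and
\begin{equation}\label{sup}
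\|g_0\|_\infty+\|g_1\|_\infty\le e^{Cm^5}.
\end{equation}

\subsection{The lexicographic product}

Let $d=Jd_0$, so that $2^m\le d\le Cm^52^m$. We write $z=(z_1,\ldots,z_J)\in(\T^{d_0})^J=\T^d$. For an integer $k=\sum_{j=1}^Jk_j2^{J-j}$ with digits $k_j\in\{0,1\}$, we put
$$\Phi_k=2^{-J/2}g_{k_1}\otimes\cdots\otimes g_{k_J}.$$
Then $\Phi=\sum_{k=0}^{2^J-1}\Phi_k$ equals $f^{\otimes J}$, where $f=(g_0+g_1)/\sqrt2$, and $\|\Phi\|_2=1$. Let $k(z)$ be the integer whose digits are $1_{\Omega_1}(z_j)$, and let
$$\Theta(z)=\sum_{k<k(z)}\Phi_k(z).$$

\begin{Pro}\label{product}
We have $\|\Theta\|_2\ge cJ^{1/2}$ and $\|\Theta\|_{2,\infty}\ge cJ^{1/4}m^{-5/2}$.
\end{Pro}

\begin{proof}
a) Put $h=(1_{\Omega_0}g_0+1_{\Omega_1}g_1)/\sqrt2$ and $r=1_{\Omega_1}g_0/\sqrt2$. Classifying the integers $k<k(z)$ by the first digit at which they differ from $k(z)$, we find
$$\Theta=\sum_{j=1}^Jh^{\otimes(j-1)}\otimes r\otimes f^{\otimes(J-j)}.$$
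By orthogonality $\int_{\Omega_0}g_0\bar g_1=-\Delta$, whereas $\int_{\Omega_1}g_1\bar g_0=\Delta$. The terms of order $\delta$ therefore cancel in $\langle h,f\rangle$, and (\ref{lossgain}) gives
$$\langle h,f\rangle=\frac12\int_{\Omega_0}|g_0|^2+\frac12\int_{\Omega_1}|g_1|^2\ge1-C\delta^2,\qquad\langle r,f\rangle=\frac12\int_{\Omega_1}|g_0|^2+\frac\Delta2\ge c\delta.$$
We also have $\|h\|_2\le1$ and $\|r\|_2\le C\delta$. Since $J=\delta^{-2}$, we obtain
\begin{equation}\label{pairing}
\langle\Theta,\Phi\rangle=\langle r,f\rangle\sum_{j=1}^J\langle h,f\rangle^{j-1}\ge c\sqrt J,\qquad\|\Theta\|_2\le C\sqrt J.
\end{equation}
This proves the first assertion.

b) Under the probability $|\Phi|^2dz$, the function $\log|\Phi|$ is a sum of $J$ independent variables. By (\ref{sup}), each of them has second moment $\int|f|^2\log^2|f|\le Cm^{10}$. Let $\mu$ be the mean of the sum, and let
$$W=C_1m^5\sqrt J,\qquad E=\big\{\big|\log|\Phi|-\mu\big|\le W\big\}.$$
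Chebyshev's inequality gives $\|1_{E^c}\Phi\|_2\le C/C_1$. If the absolute constant $C_1$ is large enough, (\ref{pairing}) implies
$$\int_E|\Theta|\,|\Phi|\ge c\sqrt J.$$
The set $E$ is covered by at most $2W+2$ of the disjoint sets $E_i=\{e^i\le|\Phi|<e^{i+1}\}$, $i\in\Z$. By (\ref{weak}),
$$\int_{E_i}|\Theta|\,|\Phi|\le2e\,\|\Theta\|_{2,\infty}\|1_{E_i}\Phi\|_2.$$
Summing with the Cauchy--Schwarz inequality, we get $c\sqrt J\le C\sqrt W\,\|\Theta\|_{2,\infty}$. This is the second assertion.
\end{proof}

\noindent{\bf Remark 1.} Part b) is the place where the size in Proposition \ref{schedule} matters. If that size were of order $1/\varepsilon$, the argument would give no growth of the weak norm.

\subsection{Return to the Laplacian}

The function $\Phi_k$ is an eigenfunction of $\sum_j2^{J-j}\mathcal H_{z_j}$ with eigenvalue $\gamma k$. Let us write the frequencies of $\T^d$ as $\nu=(\alpha,\beta)$, where the $\alpha_i$ correspond to the $d-J$ variables $x$ and the $\beta_j$ to the $J$ variables $y$. There are positive integers $a_i$, $b_j$ such that every frequency of $\Phi_k$ satisfies
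$$\sum_ia_i\alpha_i^2+\sum_jb_j\beta_j=\gamma k.$$
The numbers $a_i$, $b_j$, $|\alpha_i|$, $|\beta_j|$, as well as the number of frequencies of $\Phi$, are all at most $e^{Cd}$.

Let $R$ be the smallest even integer above $e^{C_2d}$, where $C_2$ is a sufficiently large absolute constant. To $\nu$ we associate the vector $\xi(\nu)\in\Z^d$ with coordinates
$$\lceil R\sqrt{a_i}\,\rceil\,\alpha_i\qquad\text{and}\qquad\tfrac12R^2+b_j\beta_j.$$
For a frequency $\nu$ of $\Phi_k$, expanding the squares gives $|\xi(\nu)|^2=JR^4/4+\gamma kR^2+O(Re^{Cd})$. Hence
\begin{equation}\label{shell}
\Big|\,|\xi(\nu)|^2-\tfrac14JR^4-\gamma kR^2\Big|\le\tfrac12R^2.
\end{equation}
We put
\begin{equation}\label{Pk}
P_k(z)=\sum_\nu\widehat\Phi_k(\nu)e^{i\xi(\nu)\cdot z}=e^{i\xi(0)\cdot z}\,\Phi_k(\Lambda z),\qquad P=\sum_kP_k.
\end{equation}
Here $\Lambda$ multiplies each coordinate of $\T^d$ by a positive integer, so it preserves the Haar measure.

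For a function $P$ on $\T^d$, let $\sigma^*P(z)=\sup_{\rho>0}\big|\sum_{|\xi|<\rho}\widehat P(\xi)e^{i\xi\cdot z}\big|$ be the maximal function of its spherical sums.

\begin{Th}\label{torus}
For every sufficiently large $d$ there is a trigonometric polynomial $P$ on $\T^d$ with $\|P\|_2=1$ and
$$\|\sigma^*P\|_2\ge c\,\frac{d^{1/2}}{(\log d)^{5/2}},\qquad\|\sigma^*P\|_{2,\infty}\ge c\,\frac{d^{1/4}}{(\log d)^{15/4}}.$$
\end{Th}

\begin{proof}
Since $\gamma\ge2$, the inequality (\ref{shell}) shows that the spectra of the $P_k$ lie in disjoint spherical shells, arranged in the order of $k$. Thus the polynomial (\ref{Pk}) satisfies $\sigma^*P\ge|\Theta\circ\Lambda|$, and Proposition \ref{product} applies. For an arbitrary large dimension $d$, we take the largest $m$ such that $Cm^52^m\le d$, and we let $P$ be independent of the remaining variables. Then $m\le C\log d$ and $J\ge cd/\log^5d$.
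\end{proof}

\noindent{\bf Remark 2.} The number of variables tends to infinity in this construction. Theorem \ref{torus} does not decide Luzin's problem in any fixed dimension.

\section{Divergence on the Wiener space.}

We fix an orthonormal basis $(e_i)$ of $L^2([0,1])$ with $|e_i|=1$ everywhere, for instance the Walsh basis. A \emph{polynomial} will mean a polynomial in finitely many of the independent Gaussian variables $B(e_i)$. Independent copies of a polynomial are obtained by using disjoint sets of indices.

\subsection{The Brownian series}\label{proofmain}

We put $A_m=2^{m/4}m^{-5/2}$ and we keep the notation of Section \ref{spherical}.

\begin{Le}\label{transfer}
For $m$ large there is a real polynomial $V$, with orders in $[e^d,e^{Cd}]$, such that $\|V\|_2\le3$ and $\|S^*V\|_{2,\infty}\ge cA_m$.
\end{Le}

\begin{proof}
Let $\mathbf B=(B(e_1),\ldots,B(e_d))$. For $\zeta\in\R^d$, the expansion of the exponential vector shows that the component of order $n$ of $e^{i\zeta\cdot\mathbf B}$ is a polynomial of squared norm $e^{-|\zeta|^2}|\zeta|^{2n}/n!$. These weights form the Poisson law with mean and variance $|\zeta|^2$.

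For $0\le k<2^J$, let $\mathcal J_k$ be the projection onto the chaoses whose order lies in the interval
$$\Big(\tfrac14JR^6+\gamma(k-\tfrac12)R^4,\ \tfrac14JR^6+\gamma(k+\tfrac12)R^4\Big].$$
These intervals are consecutive and contained in $[e^d,e^{Cd}]$. Let $\nu$ be a frequency of $\Phi_k$ and $\zeta=R\,\xi(\nu)$. By (\ref{shell}), $|\zeta|^2$ lies in the $k$-th interval, at distance at least $R^4/2$ from its ends. Moreover $|\zeta|^2\le JR^6$. Chebyshev's inequality gives
$$\|(1-\mathcal J_k)e^{i\zeta\cdot\mathbf B}\|_2\le2\sqrt J/R.$$
We put $V_k=\mathcal J_k[P_k(R\mathbf B)]$ and $\mathcal R=\sum_k|V_k-P_k(R\mathbf B)|$. The sum of all the $|\widehat\Phi_k(\nu)|$ is at most $e^{Cd}$, so $\|\mathcal R\|_2\le2\sqrt Je^{Cd}/R\le1$ if $C_2$ is large enough.

The law of $R\mathbf B$ modulo $2\pi$ has a density $(1+O(e^{-R^2/2}))^d$ on $\T^d$, which lies between $1/2$ and $2$. Hence the complex polynomial $\tilde V=\sum_kV_k$ satisfies $\|\tilde V\|_2\le\sqrt2+1$. Each sum $\sum_{k<k'}V_k$ is one of the partial sums $S_N\tilde V$. By (\ref{Pk}), it follows that
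$$S^*\tilde V\ge|\Theta(\Lambda R\mathbf B)|-\mathcal R.$$
Proposition \ref{product} and (\ref{weak}) give $\|S^*\tilde V\|_{2,\infty}\ge cA_m$ for $m$ large. We take for $V$ the real part or the imaginary part of $\tilde V$.
\end{proof}

\begin{Le}\label{amplify}
For $m$ large there is a real polynomial $G^{[m]}$, with orders in $[\exp(2^m),\exp(Cm^52^m)]$, such that
$$\|G^{[m]}\|_2\le C/A_m,\qquad\PP(S^*G^{[m]}>1)\ge1/4.$$
\end{Le}

\begin{proof}
Let $V$ be as in Lemma \ref{transfer}. There is $\ell>0$ such that $p=\PP(S^*V>\ell)\ge cA_m^2/\ell^2$. We take $K=\lceil1/p\rceil$ independent copies $V^1,\ldots,V^K$ of $V$, and signs $\epsilon_1,\ldots,\epsilon_K$, and we put $G=\ell^{-1}\sum_i\epsilon_iV^i$. The $V^i$ are centred, so $\|G\|_2^2\le9K/\ell^2\le C/A_m^2$.

With probability at least $1-1/e$, there are $i$ and $N$ such that $|S_NV^i|>\ell$. On this event, changing $\epsilon_i$ changes $S_NG$ by more than $2$, so that $S^*G>1$ for at least half of the choices of signs. Averaging over the signs, we find one choice for which $\PP(S^*G>1)\ge(1-1/e)/2>1/4$.
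\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.} Let $m_j=2^jm_0$ for $j\ge1$, with $m_0$ large. Let $G^j$ be independent copies of the polynomials $jG^{[m_j]}$. The orders of $G^j$ are all smaller than those of $G^{j+1}$, and
\begin{equation}\label{blocks}
\sum_j\|G^j\|_2^2<\infty,\qquad\PP(S^*G^j>j)\ge1/4.
\end{equation}
We put $F=\sum_jG^j$. For $0\le a<1/2$,
$$\sum_n\log^a(n+2)\,\|F_n\|_2^2\le C\sum_jj^2\,(m_j^52^{m_j})^a\,2^{-m_j/2}m_j^5<\infty.$$
Each $S_NG^j$ is a difference of two partial sums of $F$, so $S^*G^j\le2S^*F$. The events $\{S^*G^j>j\}$ are independent. By the Borel--Cantelli lemma, infinitely many of them occur almost surely. Hence $S^*F=\infty$ almost surely. \hfill$\Box$\\

\noindent{\bf Remark 3.} Consider the exponents $a$ for which $\sum_n\log^a(n+2)\|F_n\|_2^2<\infty$ implies (\ref{question}). By Theorem \ref{main} and the Rademacher--Menshov theorem, their infimum lies in $[1/2,2]$. We do not know its value. Nor do we know whether the functional in Theorem \ref{main} can be taken bounded.

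\subsection{Chaotic extensions on the half-line}

In contrast with Proposition \ref{positive}, jumps do not restore convergence when time runs over $\R_+$. The next result covers in particular the Poisson chaos expansions ($M=\tilde N$, $\theta=\pi/2$).

\begin{Th}\label{extension}
Let $M$ be a centred L\'evy process, independent of $B$, with $\E[M_1^2]=1$. There is a square integrable functional $F=\sum_nI_n(f_n)$ of $(B_t)_{t\ge0}$ such that, for every $\theta\in\R$,
$$\sup_N\Big|\sum_{n\le N}I_n^\theta(f_n)\Big|=\infty\qquad\text{almost surely.}$$
\end{Th}

\begin{proof}
Fix $j$, and let $(\varphi_n)$ be the finite family of the kernels of the polynomial $G^j$ of (\ref{blocks}). They are supported by $[0,1]^n$. For $T>0$ we put $\varphi_n^T(s)=T^{-n/2}\varphi_n(s/T)$, which preserves the $L^2$ norms.

We claim that if $T_k\to\infty$ and $\theta_k\to\theta$, then $(I_n^{\theta_k}(\varphi_n^{T_k}))_n$ converges in law to $(I_n(\varphi_n))_n$. Suppose first that the $\varphi_n$ are step functions vanishing on the diagonal cells. The multiple integrals are then fixed multilinear polynomials in finitely many increments of the process $t\mapsto T_k^{-1/2}Y^{\theta_k}_{T_kt}$. By the central limit theorem, these increments converge in law to Brownian increments. Such step functions are dense, and the isometry makes the approximation uniform in $T$ and $\theta$. This proves the claim.

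By (\ref{blocks}) and the compactness of the circle, there is therefore $T=T(j)$ such that
$$\PP\Big(\max_N\Big|\sum_{n\le N}I_n^\theta(\varphi_n^T)\Big|>j\Big)\ge\frac15\qquad\text{for all }\theta.$$
We translate these kernels in time so that different values of $j$ use disjoint time intervals, and we let $(f_n)$ be their sum over $j$. This defines an element of $L^2$ by (\ref{blocks}). For each $\theta$, the process $Y^\theta$ has stationary independent increments. The events above thus keep their probabilities and become independent. We conclude as in the proof of Theorem \ref{main}.
\end{proof}

\subsection{Lending a jump}

We return to the interval $[0,1]$. If $B$ is replaced by $B+a1_{\{\cdot\ge u\}}$ in the iterated integral $F_n$, we obtain
$$F_n+aD_uF_n,\qquad\PP\otimes du\text{-almost everywhere.}$$
This is immediate for step kernels vanishing on the diagonal cells, and it extends by continuity in $L^2(\PP\otimes du)$. The most direct reading of the lent particle formula would be to define $F(B+a1_{\{\cdot\ge u\}})$ as the sum of these terms. For $F\in\D$ the series converges in $L^2(\PP\otimes du)$, and $\sum_nF_n$ converges almost surely by the Rademacher--Menshov theorem. Nevertheless the definition cannot be made path by path.

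\begin{Th}\label{lent}
There is a functional $F\in\D$ of $(B_t)_{t\le1}$ such that
$$\sup_N\Big|\sum_{n\le N}D_uF_n\Big|=\infty\qquad\PP\otimes du\text{-almost everywhere.}$$
Consequently, for almost every path and almost every $u$, the chaos series of $F$ diverges at $B+a1_{\{\cdot\ge u\}}$ for every $a\ne0$.
\end{Th}

\begin{proof}
Let $h_L$ be the Hermite polynomial of degree $L$, normalized in $L^2$, so that $h_L'=\sqrt L\,h_{L-1}$. For $L$ even and a set $\mathcal I$ of $K$ indices, we put
$$\Psi=\frac1{\sqrt K}\sum_{i\in\mathcal I}h_L(B(e_i)),\qquad\dot\Psi(u)=\frac{D_u\Psi}{\sqrt L}=\frac1{\sqrt K}\sum_{i\in\mathcal I}e_i(u)\,h_{L-1}(B(e_i)).$$
The variable $\Psi$ has order $L$ and norm $1$. As $h_{L-1}$ is odd and $|e_i|=1$, the law of $\dot\Psi(u)$ does not depend on $u$. Given $L$, the central limit theorem allows us to choose $K$ so that $\PP(|\dot\Psi(u)|>1/2)\ge1/2$.

Let $G^j$ be as in (\ref{blocks}), and let $\Psi_j$ be such a variable with $L=L_j$. We build all the $G^j$ and $\Psi_j$ on disjoint sets of indices, and we put
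$$F=\sum_jL_j^{-1/2}G^j\Psi_j.$$
The component of order $n+L_j$ of the $j$-th term is $L_j^{-1/2}(G^j)_n\Psi_j$. We choose the even integers $L_j$ successively, so large that the following three conditions hold:
\begin{itemize}
\item $L_j$ exceeds the orders of $G^j$;
\item $L_j$ exceeds the orders of the preceding terms of $F$;
\item the function $\mathcal R_j=L_j^{-1/2}|\Psi_j|\sum_n|D_u(G^j)_n|$ has norm at most $2^{-j}$ in $L^2(\PP\otimes du)$.
\end{itemize}
The first two conditions give $\sum_nn\|F_n\|_2^2\le2\sum_j\|G^j\|_2^2<\infty$, so $F\in\D$. By the Leibniz rule,
$$D_u\big(L_j^{-1/2}(G^j)_n\Psi_j\big)=(G^j)_n\dot\Psi_j(u)+L_j^{-1/2}\Psi_j\,D_u(G^j)_n,$$
and therefore
$$2\sup_N\Big|\sum_{n\le N}D_uF_n\Big|\ge|\dot\Psi_j(u)|\,S^*G^j-\mathcal R_j\qquad\text{for all }j.$$
By the third condition, $\mathcal R_j\to0$ almost everywhere. For fixed $u$, the events $\{S^*G^j>j,\ |\dot\Psi_j(u)|>1/2\}$ are independent and have probability at least $1/8$. The Borel--Cantelli lemma and Fubini's theorem give the first assertion. The second follows because $\sum_nF_n$ converges almost surely.
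\end{proof}

\noindent{\bf Remark 4.} In \cite{bouleau-denis} the jump is added together with a contraction of the path, which becomes $B\cos\theta+1_{\{\cdot\ge u\}}\sin\theta$. The term of order $n\geq1$ is then $\cos^n\theta\,F_n+\sin\theta\cos^{n-1}\theta\,D_uF_n$. For $\sin\theta\ne0$ these terms decay geometrically in $L^2$, so the series converges absolutely almost everywhere. Theorem \ref{lent} shows that the factor $\cos\theta$, which does not contribute to the derivative at $\theta=0$, cannot be removed if the series is to be summed path by path.

\end{document}
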